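\documentclass{article}

\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Qset}{\mathbb{Q}}
\newcommand{\DP}{\mathsf{P}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\sharpP}{\mathsf{\#P}}
\newcommand{\PM}{\mathcal{PM}}

\title{Probabilistic Generating Circuits---Without Divisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agarwal and Bl\"aser (ICML 2024) and, independently, Broadrick et al.\
(UAI 2024) proved that a probabilistic generating circuit (PGC) over binary
variables can be converted into a polynomially larger probabilistic circuit
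(PC) with negative weights. Both proofs introduce division gates and then
remove them by Strassen's theorem. We give a proof in which no division gate
ever appears. The PC is a sum of $n+1$ rescaled copies of the PGC with new
inputs, and its correctness follows in a few lines from the factor theorem and
Lagrange interpolation. A PGC of size $s$ in $n$ variables yields a PC of size
$O(sn)$.

We also give a short proof of the other main result of Agarwal and Bl\"aser,
the hardness of marginalization for PGCs over variables with four values. The
new proof needs only three values, a case that they left open.
\end{abstract}

\section{Introduction}

A probabilistic model should describe many distributions succinctly, and it
should let us compute their marginals quickly. Arithmetic circuits offer two
ways to meet these demands. A \emph{probabilistic circuit (PC)} receives an
encoding of an event and returns its probability. A \emph{probabilistic
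generating circuit (PGC)}, a model due to \citet{Zhang21}, computes a
polynomial whose coefficients are the probabilities.

The main theorem of \citet{AB24}, found independently by \citet{BZV24}, says
that for binary variables this choice does not matter once negative weights
are permitted: every PGC has an equivalent PC of polynomial size. This
conversion and its variants have since been used to study cumulative
distribution functions \citep{BCWTV24} and stronger forms of marginalization
\citep{BAVB25}.

Both proofs start from the observation that if the PGC computes $f$, then the
PC has to compute
\begin{equation}\label{eq:div}
  \bar x_1\cdots\bar x_n\cdot
  f\Bigl(\frac{x_1}{\bar x_1},\dots,\frac{x_n}{\bar x_n}\Bigr).
\end{equation}
The whole difficulty is to get rid of the divisions, and it is delegated to a
theorem of \citet{Strassen73}. Unfolded, the argument shifts the variables,
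expands the reciprocals as power series, truncates the series, extracts
homogeneous parts of the resulting circuit to discard the error terms, and
shifts back. \citet{BCWTV24} give another derivation by inclusion--exclusion,
but it invokes a conversion of \citet{BZV24} that rests on the same theorem.

We show that none of these steps is necessary. There is a line through the
input point that contains $n+1$ points at which every numerator
in~\eqref{eq:div} is a polynomial multiple of its denominator. At these points
the fractions cancel, and $n+1$ values determine a polynomial of degree $n$ on
the whole line.

\section{Probabilistic circuits}

Throughout, a \emph{circuit} is a directed acyclic graph with one output node.
Its inputs carry variables or real constants, and its other nodes are product
gates or weighted sum gates. There are no division gates. The \emph{size} of a
circuit is the number of its nodes and edges. When we say that a circuit
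computes a polynomial, we mean equality of formal polynomials.

Let $X_1,\dots,X_n$ be binary random variables. For
$S\subseteq[n]=\{1,\dots,n\}$, let $c_S$ be the probability that $X_i=1$ holds
exactly for the indices $i\in S$. A \emph{nonmonotone PC} for this
distribution is a circuit, with weights of either sign, that computes the
\emph{network polynomial} \citep{Darwiche03}
\begin{equation}\label{eq:g}
  g=\sum_{S\subseteq[n]}c_S\prod_{i\in S}x_i\prod_{i\notin S}\bar x_i .
\end{equation}
Here $x_i$ and $\bar x_i$ are independent indeterminates. The polynomial $g$
is \emph{set-multilinear}: each monomial takes exactly one variable from each
pair $\{x_i,\bar x_i\}$.

One evaluation of such a PC gives any marginal. For
$A_1,\dots,A_n\subseteq\{0,1\}$, set $x_i$ to the truth value of $1\in A_i$
and $\bar x_i$ to the truth value of $0\in A_i$. Then \eqref{eq:g} becomes
$\Pr[X_1\in A_1,\dots,X_n\in A_n]$.

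\section{Probabilistic generating circuits}

Now let $X_1,\dots,X_n$ take values in $\{0,\dots,d-1\}$. A \emph{PGC} for
their distribution is a circuit, again with weights of either sign, that
computes
\[
  f(z_1,\dots,z_n)=\mathbb{E}\bigl[z_1^{X_1}\cdots z_n^{X_n}\bigr].
\]
For binary variables, this reads
\begin{equation}\label{eq:f}
  f(z_1,\dots,z_n)=\sum_{S\subseteq[n]}c_S\prod_{i\in S}z_i .
\end{equation}
Substituting $x_i=z_i$ and $\bar x_i=1$ turns a nonmonotone PC into a PGC. In
the other direction, one would like to insert the missing factors $\bar x_i$
gate by gate. The obstacle is that only the output of a PGC is known to be
multilinear. Its inner gates may compute terms of high degree that cancel
later.

\section{Our results}

Our main contribution is a short proof of the simulation theorem of
\citet[Theorem~8.1]{AB24}, given in Section~\ref{sec:simulation}. We show that
\begin{equation}\label{eq:main}
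  g=\sum_{t=1}^{n+1}(-1)^{t-1}\binom{n+1}{t}\,
    f\bigl(x_1q_t(\bar x_1),\dots,x_nq_t(\bar x_n)\bigr)
    \prod_{i=1}^n(\bar x_i-t),
\end{equation}
where $q_1,\dots,q_{n+1}$ are univariate polynomials that depend only on $n$.
The right-hand side is the desired PC as it stands. Nothing is assumed about
the structure of the PGC, and none of its gates is modified. The identity also
gives the sharper size bound $O(sn)$ stated by \citet[Remark~8.2]{AB24} and
\citet{BCWTV24}. In Section~\ref{sec:lower}, we observe that no identity of
this kind has fewer terms.

Interpolation is a familiar tool here. Its use for extracting homogeneous
parts goes back to Ben-Or, see \citet{NW96}, and the two papers just cited
suggest it as a way to speed up Strassen's construction. It is also known that
$n+1$ queries suffice to evaluate an expression like \eqref{eq:div} at a point
where a denominator vanishes, see for instance
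\citet[Observation~2.4]{Aravind26}. Those queries still invert their inputs,
so they do not give a PC. The step that we add is to move the numerators
together with the denominators, in such a way that all the quotients are
polynomials.

\citet[Theorem~7.1]{AB24} and \citet{BZV24} also prove that marginalization is
$\sharpP$-hard for PGCs with $d\ge4$. For $d=3$, \citet[Theorem~7.3]{AB24}
obtain hardness of the more general queries
$\Pr[X_1\in A_1,\dots,X_n\in A_n]$ by a separate reduction, and they ask about
ordinary marginals. In Section~\ref{sec:hard}, one reduction gives both
theorems and answers this question. It starts from arbitrary bipartite graphs,
so it needs neither hardness results for regular graphs nor gadgets that lower
the degree. It adapts the known expression of the permanent as the Hadamard
product of two products of linear forms, see \citet[Section~4]{AJS09}.
Sections~\ref{sec:hard} and~\ref{sec:simulation} can be read independently.

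\section{Matchings and counting complexity}

Let $G=(U\cup V,E)$ be a bipartite graph. We write $E(w)$ for the set of edges
at a node $w$, and $\deg w=|E(w)|$. A \emph{perfect matching} is a set of
edges that contains exactly one element of every $E(w)$. Let $\#\PM(G)$ be the
number of perfect matchings. The following is the only external result that we
need, and we need it only in the next section.

\begin{theorem}[\citealp{Valiant79}]\label{thm:valiant}
Computing $\#\PM(G)$ for a given bipartite graph $G$ is $\sharpP$-hard under
polynomial-time Turing reductions.
\end{theorem}

A polynomial-time algorithm for a $\sharpP$-hard problem would give
$\sharpP\subseteq\FP$, and hence $\NP=\DP$.

\section{Inference in PGCs is hard already for ternary variables}
\label{sec:hard}

\begin{theorem}\label{thm:hard}
Let $d\ge3$. Given a PGC over variables $X_1,\dots,X_n$ with values in
$\{0,\dots,d-1\}$, it is $\sharpP$-hard to compute $\Pr[X_1=1,\dots,X_n=1]$.
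This holds even if all weights and constants are nonnegative. In particular,
marginalization is $\sharpP$-hard.
\end{theorem}

\begin{proof}
Let $G=(U\cup V,E)$ be a bipartite graph. We may assume that it has no
isolated node, since otherwise $\#\PM(G)=0$. Let every node pick one of its
edges, uniformly and independently. For an edge $e=\{u,v\}$ with $u\in U$ and
$v\in V$, put
\[
  X_e=\mathbf{1}[\text{$u$ picks $e$}]
      +\mathbf{1}[\text{$v$ does not pick $e$}]\in\{0,1,2\}.
\]
By independence, the generating polynomial of $(X_e)_{e\in E}$ is
\[
  \prod_{u\in U}\Bigl(\frac1{\deg u}\sum_{e\in E(u)}z_e\Bigr)\cdot
  \prod_{v\in V}\Bigl(\frac1{\deg v}\sum_{e\in E(v)}\;
     \prod_{e'\in E(v)\setminus\{e\}}z_{e'}\Bigr).
\]
This expression is a PGC of size $O(|E|^2)$ with nonnegative weights.

We have $X_e=1$ if and only if $e$ is picked by both of its ends or by
neither. If this holds for all $e$, then the only picked edge at any node is
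the one it picked itself, so the picked edges form a perfect matching.
Conversely, each perfect matching arises from exactly one such outcome, namely
the one in which every node picks its matching edge. Therefore
\[
  \Pr[X_e=1\text{ for all }e\in E]
  =\frac{\#\PM(G)}{\prod_{w\in U\cup V}\deg w},
\]
and the claim follows from Theorem~\ref{thm:valiant}.
\end{proof}

\section{A sum of $n+1$ copies of a binary PGC gives a nonmonotone PC}
\label{sec:simulation}

\begin{theorem}\label{thm:main}
If a distribution of $n$ binary random variables has a PGC of size $s$, then
it has a nonmonotone PC of size polynomial in $s$ and $n$.
\end{theorem}

\begin{proof}
Let $r\in\Qset[y]$ be the polynomial of degree at most $n$ with $r(t)=1/t$ for
$t=1,\dots,n+1$. For each such $t$, the polynomial $1-t\,r(y)$ vanishes at
$y=t$. Hence
\begin{equation}\label{eq:q}
  1-t\,r(y)=(y-t)\,q_t(y)
\end{equation}
for some $q_t\in\Qset[y]$ of degree less than $n$.

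With a new indeterminate $T$, consider
\[
  h(T)=\sum_{S\subseteq[n]}c_S
       \prod_{i\in S}x_i\bigl(1-T\,r(\bar x_i)\bigr)
       \prod_{i\notin S}(\bar x_i-T).
\]
Then $h(0)=g$. For $T=t\in\{1,\dots,n+1\}$, equation~\eqref{eq:q} shows that
the $i$th factor of every summand is a multiple of $\bar x_i-t$, whether or
not $i\in S$. Pulling out these common factors and using \eqref{eq:f}, we get
\[
  h(t)=f\bigl(x_1q_t(\bar x_1),\dots,x_nq_t(\bar x_n)\bigr)
       \prod_{i=1}^n(\bar x_i-t).
\]
Since $h$ has degree at most $n$ in $T$, Lagrange interpolation gives
\[
  h(0)=\sum_{t=1}^{n+1}\lambda_t\,h(t),\qquad\text{where}\quad
  \lambda_t=\prod_{k\in[n+1]\setminus\{t\}}\frac{k}{k-t}
           =(-1)^{t-1}\binom{n+1}{t}.
\]
This is the identity \eqref{eq:main}. Its right-hand side uses $n+1$ copies of
the PGC, and each of the $n(n+1)$ inputs $x_iq_t(\bar x_i)$ has a circuit of
size $O(n)$ by Horner's rule. So $g$ has a circuit of size $(n+1)s+O(n^3)$.
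\end{proof}

\begin{remark}
The new constants are rational numbers that depend only on $n$, and they are
computable in time polynomial in $n$. Thus the PC can be constructed from the
PGC in deterministic polynomial time.
\end{remark}

\begin{example}
For $n=2$, we have $r(y)=(y^2-6y+11)/6$ and
\[
  q_1(y)=\frac{5-y}{6},\qquad q_2(y)=\frac{4-y}{3},\qquad
  q_3(y)=\frac{3-y}{2}.
\]
The PC is $3h(1)-3h(2)+h(3)$. Take $x_1=x_2=1$ and $\bar x_1=\bar x_2=0$, a
point at which both denominators in \eqref{eq:div} vanish. The PC returns
\[
  3f\bigl(\tfrac56,\tfrac56\bigr)-12f\bigl(\tfrac43,\tfrac43\bigr)
  +9f\bigl(\tfrac32,\tfrac32\bigr).
\]
In this sum, $c_\emptyset$ has weight $3-12+9=0$, each of $c_{\{1\}}$ and
$c_{\{2\}}$ has weight $\frac52-16+\frac{27}2=0$, and $c_{\{1,2\}}$ has weight
$\frac{25}{12}-\frac{64}3+\frac{81}4=1$. So the output is $\Pr[X_1=1,X_2=1]$.
\end{example}

To obtain the sharper size bound, it suffices to share gates among the
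polynomials $q_t$.

\begin{proposition}\label{prop:size}
The PC in Theorem~\ref{thm:main} can be chosen to have size $O(sn)$.
\end{proposition}

\begin{proof}
Put $a_t=\prod_{k=1}^{t-1}(1-y/k)$ and $b_t=\prod_{k=t+1}^{n+1}(1-y/k)$. The
polynomial $1-yr$ has degree at most $n+1$, the roots $1,\dots,n+1$, and
constant term $1$. It therefore equals $a_t\,(1-y/t)\,b_t$ for every
$t\in[n+1]$. Comparing $1-tr=(y-t)r+(1-yr)$ with \eqref{eq:q}, we find
\[
  q_t=r-\tfrac1t\,a_tb_t .
\]
We compute $r$ once by Horner's rule, and we compute all $a_t$ and all $b_t$
as two running products. This yields $q_1,\dots,q_{n+1}$ together in size
$O(n)$. With one such circuit for each $\bar x_i$, the right-hand side of
\eqref{eq:main} has size $(n+1)s+O(n^2)$.

If every $z_i$ occurs in the PGC, then $n\le s$ and we are done. Otherwise, we
apply the construction to the $m\le\min\{s,n\}$ variables that occur, and
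multiply the result by $\bar x_i$ for each $z_i$ that does not. This computes
$g$ in size $(m+1)s+O(m^2+n)=O(sn)$.
\end{proof}

\section{Fewer copies do not suffice}
\label{sec:lower}

The identity \eqref{eq:main} uses the PGC as a black box, and it is the
shortest identity of its form. This says nothing about conversions that
inspect the gates of the PGC. \citet[Theorem~1.4]{Spiizer26} proves a similar
bound on the number of queries needed to extract homogeneous parts.

\begin{proposition}
Let $A_j$ and $B_{j,i}$, for $j\in[m]$ and $i\in[n]$, be polynomials in
$x_1,\bar x_1,\dots,x_n,\bar x_n$ such that
$g=\sum_{j=1}^m A_j\,f(B_{j,1},\dots,B_{j,n})$ holds for every distribution of
$n$ binary variables. Then $m\ge n+1$.
\end{proposition}

\begin{proof}
Both sides are linear in the coefficients $c_S$ and agree on all point masses,
so they agree for arbitrary real $c_S$. Setting all $x_i=1$ and all
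$\bar x_i=0$ gives constants $\alpha_j$ and $\beta_{j,i}$ with
\[
  c_{[n]}=\sum_{j=1}^m\alpha_j\,f(\beta_{j,1},\dots,\beta_{j,n})
\]
for every multilinear $f$. If $m\le n$, we can take
$f=\prod_{j=1}^m(z_j-\beta_{j,j})\prod_{j=m+1}^n z_j$. Then the left-hand side
is $1$ and the right-hand side is $0$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Agarwal and Bl\"aser(2024)]{AB24}
S.~Agarwal and M.~Bl\"aser.
Probabilistic generating circuits---demystified.
In \emph{ICML}, 2024. Theorem numbers refer to arXiv:2404.02912.

\bibitem[Aravind et~al.(2026)]{Aravind26}
A.~Aravind, A.~Chatterjee, S.~Ghosh, R.~Gurjar, R.~Raj, and C.~Saha.
Learning read-once determinants and the principal minor assignment problem.
arXiv:2603.04255, 2026.

\bibitem[Arvind et~al.(2009)]{AJS09}
V.~Arvind, P.~S. Joglekar, and S.~Srinivasan.
Arithmetic circuits and the Hadamard product of polynomials.
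arXiv:0907.4006, 2009.

\bibitem[Broadrick et~al.(2024a)]{BZV24}
O.~Broadrick, H.~Zhang, and G.~Van~den Broeck.
Polynomial semantics of tractable probabilistic circuits.
In \emph{UAI}, PMLR 244, pages 418--429, 2024. arXiv:2402.09085.

\bibitem[Broadrick et~al.(2024b)]{BCWTV24}
O.~Broadrick, W.~Cao, B.~Wang, M.~Trapp, and G.~Van~den Broeck.
Probabilistic circuits for cumulative distribution functions.
arXiv:2408.04229, 2024.

\bibitem[Broadrick et~al.(2025)]{BAVB25}
O.~Broadrick, S.~Agarwal, G.~Van~den Broeck, and M.~Bl\"aser.
The limits of tractable marginalization.
In \emph{ICML}, 2025. arXiv:2506.12020.

\bibitem[Darwiche(2003)]{Darwiche03}
A.~Darwiche.
A differential approach to inference in Bayesian networks.
\emph{Journal of the ACM}, 50(3):280--305, 2003.

\bibitem[Nisan and Wigderson(1996)]{NW96}
N.~Nisan and A.~Wigderson.
Lower bounds on arithmetic circuits via partial derivatives.
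\emph{Computational Complexity}, 6(3):217--234, 1996.

\bibitem[Spiizer(2026)]{Spiizer26}
Y.~Spiizer.
Partial homogenization and the structure of optimal algebraic algorithms.
arXiv:2611.23622, 2026.

\bibitem[Strassen(1973)]{Strassen73}
V.~Strassen.
Vermeidung von Divisionen.
\emph{Journal f\"ur die reine und angewandte Mathematik}, 264:184--202, 1973.

\bibitem[Valiant(1979)]{Valiant79}
L.~G. Valiant.
The complexity of computing the permanent.
\emph{Theoretical Computer Science}, 8(2):189--201, 1979.

\bibitem[Zhang et~al.(2021)]{Zhang21}
H.~Zhang, B.~Juba, and G.~Van~den Broeck.
Probabilistic generating circuits.
In \emph{ICML}, PMLR 139, pages 12447--12457, 2021.

\end{thebibliography}

\end{document}
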